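\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Harnack inequalities for the fractional heat operator]
{An elementary proof of the Harnack inequalities\\ for the fractional heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional heat operator, master equation, Harnack inequality,
boundary Harnack inequality, maximum principle}
\subjclass[2020]{Primary: 35R11, 35B45. Secondary: 35B50, 35R09, 47G20}

\begin{abstract}
We give a short, self-contained proof of the parabolic Harnack inequality of
Stinga and Torrea for nonnegative solutions to
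$$(\partial_t-\Delta)^su=0,\quad 0<s<1.$$
The equation is evaluated at two points, a weighted maximum and a penalized
minimum of $u$, and the two resulting inequalities are linked by an elementary
estimate for the kernel. No extension, degenerate parabolic theory, iteration or
covering argument is needed. The same proof gives the boundary Harnack inequality
of Stinga and Torrea with an arbitrary open set in place of a Lipschitz domain.
\end{abstract}

\maketitle

\section{Introduction}

We consider nonnegative solutions $u=u(t,x)$ to the space-time nonlocal equation
\begin{equation}\label{eq:main}
H^su\equiv(\partial_t-\Delta)^su=0,\quad 0<s<1,
\end{equation}
in a cylinder of $\R^{n+1}$, $n\geq1$. This is the model master equation for a
random walk whose jumps and waiting times are correlated, see \cite{CS-master,ST}.

The central estimate in the regularity theory of Stinga and Torrea \cite{ST} is
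the parabolic Harnack inequality for \eqref{eq:main}. To prove it, they extend $u$
to a solution of a degenerate parabolic equation in one more variable, reflect
the extension, and apply the Harnack inequality of Chiarenza--Serapioni \cite{ChS}
for equations with Muckenhoupt weights. That theorem, which rests on weighted
Sobolev inequalities and Moser's method, carries most of the difficulty. The other
proofs known to us also pass through a Harnack inequality for the extension
equation, see Nystr\"om--Sande \cite{NS}, Biswas--De Le\'on-Contreras--Stinga
\cite{BDS} and Banerjee--Garofalo--Munive--Nhieu \cite{BGMN}.

Our purpose is to replace this whole chain by a calculus argument in the original
variables. Besides calculus, we only use the Fourier transform and mollification,
to pass from $L^2$ solutions to smooth ones.

We keep the setting of \cite{ST}. Let $(\rho,\xi)$ be the Fourier variables dual
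to $(t,x)$ and put $\lambda=i\rho+|\xi|^2$. With the principal branch of the power,
$$\widehat{H^su}=\lambda^s\,\widehat u,\qquad
\Dom(H^s)=\big\{u\in L^2(\R^{n+1}):\lambda^s\,\widehat u\in L^2(\R^{n+1})\big\}.$$
The following is \cite[Theorem~1.11]{ST}.

\begin{thm}[Parabolic Harnack inequality]\label{thm:Harnack}
Let $R=(0,1)\times B_2$, $R^-=(1/4,1/2)\times B_1$ and $R^+=(3/4,1)\times B_1$.
Assume that $u\in\Dom(H^s)$ satisfies
$$\begin{cases}
H^su=0,&\hbox{in}~R,\\
u\geq0,&\hbox{in}~(-\infty,1)\times\R^n.
\end{cases}$$
Then
$$\sup_{R^-}u\leq c\inf_{R^+}u,$$
where $c$ depends only on $n$ and $s$.
\end{thm}

Since $u$ is an $L^2$ function, the supremum and the infimum are understood in the
essential sense. They are also the ordinary ones, because $u$ has a smooth
representative in $R$, see Lemma \ref{lem:smooth}.

The proof has three steps. Call \textit{tail} of $u$ at a point the integral of
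$u$ against the kernel of $H^s$ outside a neighborhood of that point.
\begin{enumerate}
\item At a penalized minimum near $R^+$, the equation bounds the tail by $u$.
\item At a weighted maximum near $R^-$, the equation bounds $u$ by the tail.
\item The tail at the earlier point is bounded by the tail at the later one.
\end{enumerate}

\begin{rem}[Earlier ideas]
For elliptic integro-differential equations it is well known that the Harnack
inequality splits into two estimates involving a tail, see Ros-Oton--Serra
\cite[Section~2]{RS}. Step (1) adapts the touching argument of
\cite[Theorem~2.2]{RS}, which has its roots in Silvestre \cite{Silvestre}. The
weighted maximum of step (2) is a device from the Krylov--Safonov theory, used for
nonlocal equations by Caffarelli--Silvestre \cite[Section~10]{CS-reg},
\cite[Theorem~5.1]{CS-EK}. There it is followed by a weak Harnack inequality and a
measure estimate. Here one evaluation of the equation is enough.

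Step (3) has to be different from the elliptic case, where all tails at unit scale
are controlled by a single weighted $L^1$ norm. The kernel of $H^s$ is Gaussian in
space, and its translates are not comparable to each other. We use a one-sided
comparison, forward in time. It comes from the same Cauchy--Schwarz inequality
that gives the classical Harnack estimate for the heat kernel, compare \cite{LY}.
Spatial translates of the fundamental solution of $H^s$ were compared by
Chen--Guo--Li \cite{CGL} to obtain regularity estimates without the extension;
see also \cite{GOX}. For a recent barrier approach to nonlocal equations with a
local time derivative, see Prasad \cite{Prasad}.
\end{rem}

We turn to the boundary Harnack inequality, or Carleson estimate, of
\cite[Theorem~1.14]{ST}. It is obtained there for Lipschitz domains, by means of
the extension, two changes of variables and a theorem of Ishige \cite{Ishige}.
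Our three steps make no use of the shape of the boundary.

\begin{thm}[Boundary Harnack inequality -- Arbitrary open sets]\label{thm:boundary}
Let $\Omega\subset\R^n$ be open, $x_0\in\Omega$ and $1<t_0<2$. Assume that
$u\in\Dom(H^s)$ satisfies
$$\begin{cases}
H^su=0,&\hbox{in}~(-2,2)\times\Omega,\\
u\geq0,&\hbox{in}~(-\infty,2)\times\R^n,
\end{cases}$$
and that $u$ is zero and continuous at each point of
$(-2,2)\times(B_2\setminus\Omega)$. Then
$$\sup_{(-1,1)\times(\Omega\cap B_1)}u\leq Cu(t_0,x_0),$$
where $u$ stands for its smooth representative in $(-2,2)\times\Omega$, and $C$
depends only on $n$, $s$, $t_0-1$, $|x_0|$ and $\dist(x_0,\partial\Omega)$.
\end{thm}

Neither proof uses the extension theorem \cite[Theorem~1.7]{ST}, found
independently in \cite{NS}. Since it is the other basic result of \cite{ST}, we
also record a brief proof of it, in which the equation and both Neumann conditions
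come from one identity. That identity is not new: it is the Bessel recurrence
behind the conjugate equation of Caffarelli--Silvestre \cite{CS-ext}. We write
$$e^{-\tau H}u(t,x)=(4\pi\tau)^{-n/2}\int_{\R^n}e^{-|z|^2/(4\tau)}u(t-\tau,x-z)\,dz$$
for the contraction of $L^2(\R^{n+1})$ with multiplier $e^{-\tau\lambda}$.

\begin{thm}[Extension problem]\label{thm:extension}
Let $u\in\Dom(H^s)$. For $y>0$ the integrals
\begin{equation}\label{eq:U}
\begin{aligned}
U(y)&=\frac1{\Gamma(s)}\int_0^\infty e^{-r}e^{-\frac{y^2}{4r}H}u\,\frac{dr}{r^{1-s}}
=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-\frac{y^2}{4\tau}}e^{-\tau H}u\,
\frac{d\tau}{\tau^{1+s}}\\
&=\frac1{\Gamma(s)}\int_0^\infty e^{-\frac{y^2}{4\tau}}e^{-\tau H}H^su\,
\frac{d\tau}{\tau^{1-s}}
\end{aligned}
\end{equation}
converge in $L^2(\R^{n+1})$ and agree. (The second is the Poisson formula, and the
third is improper at infinity.) Moreover,
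$U\in C^\infty((0,\infty);\Dom(H))\cap C([0,\infty);L^2(\R^{n+1}))$,
$$HU=U_{yy}+\tfrac{1-2s}{y}U_y,\qquad U(0)=u,$$
and, with $c_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$ and limits in $L^2(\R^{n+1})$,
$$-\lim_{y\to0^+}y^{1-2s}U_y=-2s\lim_{y\to0^+}\frac{U(y)-u}{y^{2s}}=c_sH^su.$$
\end{thm}

The proof of Theorem \ref{thm:Harnack} is entirely contained in Sections
\ref{Section:kernel} and \ref{Section:Harnack}. Theorems \ref{thm:boundary} and
\ref{thm:extension} are proved in Sections \ref{Section:boundary} and
\ref{Section:extension}.

\section{The pointwise formula and the kernel}\label{Section:kernel}

This section contains the two facts about $H^s$ that we need: the known pointwise
formula \cite{NS,ST}, and the comparison of the kernel with its translates.

Points are written $p=(t,x)$ and increments $h=(\tau,z)$. Put
$$d(h)=\tau+|z|^2,\qquad N=n+2+2s,\qquad
K(h)=\tau^{-N/2}e^{-|z|^2/(4\tau)}\quad(\tau>0).$$
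Integrals in $h$ are taken over $\tau>0$, \textit{first in $z$ and then in $\tau$}.
Both $\tau^{1+s}\int K\,dz$ and $\tau^{s}\int d(h)K\,dz$ are finite constants, so
$\min\{1,d\}K$ is integrable. By parabolic scaling and the symmetry in $z$, there
are $a,b\in(0,\infty)$, depending only on $n$ and $s$, such that for all $r>0$
\begin{equation}\label{eq:moments}
\int_{d\geq r^2}K\,dh=ar^{-2s},\qquad
\int_{d<r^2}d(h)K\,dh=br^{2-2s},\qquad
\int_{d<r^2}zK\,dh=0.
\end{equation}

Let $C^2_b$ be the class of $C^2$ functions on $\R^{n+1}$ that are bounded together
with their first and second derivatives. For $v\in C^2_b$ define
$$Lv(p)=\int\big(v(p)-v(p-h)\big)K(h)\,dh,\qquad
T_r(p)=\int_{d\geq r^2}v(p-h)K(h)\,dh.$$
The first integral exists by \eqref{eq:moments}, because
$v(p)-v(p-h)=z\cdot\nabla_xv(p)+O(d(h))$. The second is the tail of $v$. For every
$r>0$,
\begin{equation}\label{eq:split}
Lv(p)=\int_{d<r^2}\big(v(p)-v(p-h)\big)K(h)\,dh+ar^{-2s}v(p)-T_r(p).
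\end{equation}

We write $g_\eps=g*\varphi_\eps$, where $\varphi_\eps\geq0$ is a standard mollifier
supported in the ball of radius $\eps$ of $\R^{n+1}$.

\begin{lem}[Pointwise formula]\label{lem:pointwise}
Let $\kappa=(4\pi)^{n/2}|\Gamma(-s)|$. If $g\in L^2(\R^{n+1})$, then
$g_\eps\in C_b^2$ and $Lg_\eps=\kappa H^sg_\eps$ at every point. In particular,
$Lu_\eps=\kappa(H^su)_\eps$ for $u\in\Dom(H^s)$.
\end{lem}

\begin{proof}
For a plane wave $E(p)=e^{i(\rho t+\xi\cdot x)}$ with $\xi\neq0$, integration in
$z$ gives
$$LE=(4\pi)^{n/2}E\int_0^\infty(1-e^{-\tau\lambda})\,\frac{d\tau}{\tau^{1+s}}
=\kappa\lambda^sE.$$
The last identity is a Gamma integral if $\lambda>0$, and extends to
$\operatorname{Re}\lambda>0$ by analyticity. The function $\widehat{g_\eps}$ is
integrable against every polynomial, so the lemma follows by Fourier inversion.
Fubini's theorem applies since $|1-e^{-\tau\lambda}|\leq\min\{2,\tau|\lambda|\}$.
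\end{proof}

\begin{lem}[Forward comparison]\label{lem:kernel}
Let $\ell=(\sigma,w)$ with $2\leq\sigma\leq D$ and $|w|\leq D$. There is
$C=C(n,s,D)$ such that
$$r^NK(h)\leq CK(h+\ell),\quad\hbox{whenever}~0<r\leq1,~\tau>0~\hbox{and}~d(h)\geq r^2.$$
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
$\frac{|z+w|^2}{\tau+\sigma}\leq\frac{|z|^2}{\tau+1}+\frac{|w|^2}{\sigma-1}$.
Also, $\tau+\sigma\leq D(\tau+1)$. Hence
$$\frac{K(h)}{K(h+\ell)}\leq D^{N/2}e^{D^2/4}
\Big(\frac{\tau+1}{\tau}\Big)^{N/2}\exp\Big(-\frac{|z|^2}{4\tau(\tau+1)}\Big).$$
For $\tau\geq1$ the right hand side is bounded. For $\tau<1$ we use $\tau+1\leq2$
and $|z|^2\geq r^2-\tau$ to bound it by
$C\tau^{-N/2}e^{-r^2/(8\tau)}\leq C'r^{-N}$.
\end{proof}

\section{Interior Harnack inequality}\label{Section:Harnack}

Here we deduce Theorem \ref{thm:Harnack} from the following estimate for smooth
functions. Let
$$P_\varrho(p)=\{p-h:\tau\geq0,~d(h)\leq\varrho^2\}$$
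be the compact backward paraboloid with vertex $p$.

\begin{lem}[Two-point inequality]\label{lem:two}
Let $\varrho>0$, and let $p_1=(t_1,x_1)$ and $p_2=(t_2,x_2)$ satisfy
$3\varrho^2\leq t_2-t_1\leq D\varrho^2$ and $|x_2-x_1|\leq D\varrho$.
Suppose that $v\in C_b^2$ and
$$\begin{cases}
v\geq0,&\hbox{in}~(-\infty,t_2]\times\R^n,\\
Lv\leq0,&\hbox{in}~P_\varrho(p_1)\cap\{v\geq v(p_1)\},\\
Lv\geq0,&\hbox{in}~P_\varrho(p_2).
\end{cases}$$
Then $v(p_1)\leq Cv(p_2)$, where $C=C(n,s,D)$.
\end{lem}

\begin{proof}
Replacing $v$ by $v(t_1+\varrho^2t,x_1+\varrho x)$, we may assume that $\varrho=1$
and $p_1=0$. We may also assume that $v(0)>0$.

\smallskip
\noindent\textit{Step 1. The minimum.}
Fix $A>v(p_2)$. On the half space $\{t\leq t_2\}$ consider the function
$q\mapsto v(q)+A\,d(p_2-q)$. It is smaller than $A$ at $p_2$ and larger than $A$
outside $P_1(p_2)$. So it attains its minimum over the half space at some
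$q_2\in P_1(p_2)$, and $v(q_2)<A$. If $y_2$ is the spatial component of $q_2$,
minimality gives
$$v(q_2)-v(q_2-h)\leq A\big(d(h)+2(x_2-y_2)\cdot z\big),\quad\hbox{for}~\tau>0.$$
We insert this in \eqref{eq:split} with $r=1$. By \eqref{eq:moments},
$0\leq Lv(q_2)\leq Ab+Aa-T_1(q_2)$, that is,
\begin{equation}\label{eq:step1}
T_1(q_2)\leq(a+b)A.
\end{equation}

\smallskip
\noindent\textit{Step 2. The maximum.}
Let $\zeta(t,x)=1+t-|x|^2$, so that $P_1(0)=\{t\leq0,~\zeta\geq0\}$. Let $q_1$ be
a maximum point of $\zeta^{n+2}v$ on $P_1(0)$, and put $\delta=\zeta(q_1)$. Then
\begin{equation}\label{eq:max}
0<v(0)\leq\delta^{n+2}v(q_1),\qquad0<\delta\leq1.
\end{equation}
In particular $v(q_1)\geq v(0)$, so $Lv(q_1)\leq0$. The spatial component $y_1$ of
$q_1$ satisfies $|y_1|\leq1$, and
$$\zeta(q_1-h)=\delta(1-\mu),\qquad\mu=\frac{d(h)-2y_1\cdot z}{\delta}.$$
Take $r=\theta\delta$, with $0<\theta\leq1/6$ to be chosen. If $\tau>0$ and
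$d(h)<r^2$, then $|\mu|\leq3\sqrt{d(h)}/\delta\leq1/2$, and so $q_1-h\in P_1(0)$.
By maximality and Taylor's formula,
$$\frac{v(q_1-h)}{v(q_1)}\leq(1-\mu)^{-n-2}\leq1+(n+2)\mu+C_n\mu^2
\leq1-\frac{2(n+2)}{\delta}\,y_1\cdot z+\frac{M}{\delta^2}\,d(h),$$
where $M=n+2+9C_n$ depends only on $n$. Now \eqref{eq:split} and
\eqref{eq:moments} give
$$0\geq Lv(q_1)\geq(a-Mb\theta^2)\,r^{-2s}v(q_1)-T_r(q_1).$$
Fix $\theta=\theta(n,s)$ so that $Mb\theta^2\leq a/2$. Then
$v(q_1)\leq(2/a)r^{2s}T_r(q_1)$. Since $\delta=r/\theta$, it follows from
\eqref{eq:max} that
\begin{equation}\label{eq:step2}
v(0)\leq\frac{2}{a\theta^{n+2}}\,r^NT_r(q_1).
\end{equation}

\smallskip
\noindent\textit{Step 3. The two tails.}
The vector $\ell=q_2-q_1=(\sigma,w)$ satisfies $2\leq\sigma\leq D+1$ and
$|w|\leq D+2$. We have $q_1-h=q_2-(h+\ell)$, and $d(h+\ell)\geq1$ for $\tau>0$.
As $v\geq0$ for $t\leq t_2$, Lemma \ref{lem:kernel} yields
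$$r^NT_r(q_1)\leq C\int_{d(h)\geq r^2}v\big(q_2-(h+\ell)\big)K(h+\ell)\,dh
\leq CT_1(q_2).$$
Together with \eqref{eq:step1} and \eqref{eq:step2}, this shows that
$v(0)\leq C(n,s,D)A$. Let $A$ decrease to $v(p_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Harnack}]
Let $p_1\in R^-$ and $p_2\in R^+$ be Lebesgue points of $u$. They satisfy the
geometric conditions of Lemma \ref{lem:two} with $\varrho=1/4$ and $D=12$, and
$P_\varrho(p_1)\cup P_\varrho(p_2)$ is a compact subset of $R$. For small $\eps$,
Lemma \ref{lem:pointwise} gives $Lu_\eps=0$ on this set, and $u_\eps\geq0$ for
$t\leq t_2$ because $t_2<1$. Therefore $u_\eps(p_1)\leq c\,u_\eps(p_2)$, with
$c=c(n,s)$. Letting $\eps\to0$ we get $u(p_1)\leq c\,u(p_2)$. Almost every point
is a Lebesgue point, so the theorem is proved.
\end{proof}

\begin{rem}[Scope of the method]
Lemma \ref{lem:two} remains true if $K(h)$ is multiplied in the definition of
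$Lv(p)$ by a measurable coefficient $k(p,h)$ that is even in $z$ and lies between
two positive constants. The linear terms still cancel, and only the constants in
Steps 1 and 2 change. On the other hand, the argument relies on nonlocality, and
the constant it produces blows up as $s\to1$. It also uses the exact Gaussian in
Lemma \ref{lem:kernel}, so it does not cover the fractional powers of parabolic
operators with variable coefficients treated in \cite{BGMN,BDS}.
\end{rem}

\section{Boundary Harnack inequality}\label{Section:boundary}

Theorem \ref{thm:boundary} involves a point value of $u$, so we first check that
solutions are smooth. We use the classical hypoellipticity of the heat operator:
a distribution $u$ is $C^\infty$ in any open set where $Hu$ is $C^\infty$.

\begin{lem}[Interior smoothness]\label{lem:smooth}
If $u\in\Dom(H^s)$ and $H^su=0$ in an open set $G\subset\R^{n+1}$, then $u$ agrees
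almost everywhere in $G$ with a $C^\infty$ function.
\end{lem}

\begin{proof}
Let $f=H^su$, so that $Hu_\eps=H^{1-s}f_\eps$. Let $\widetilde K$ and
$\widetilde\kappa$ be the kernel and the constant of Section \ref{Section:kernel}
for the exponent $1-s$. Extended by zero to $\tau\leq0$, the function
$\widetilde K$ is smooth away from the origin and parabolically homogeneous of
degree less than $-(n+2)$. Given $\eta>0$, take a smooth $\chi$ that vanishes near
the origin and equals $1$ for $|h|\geq\eta$. Then $\chi\widetilde K$ and all its
derivatives belong to $L^2(\R^{n+1})$.

Let $G_\eta=\{p:\dist(p,\R^{n+1}\setminus G)>2\eta\}$ and $\eps<\eta$. Since
$f_\eps$ vanishes within distance $\eta$ of $G_\eta$, Lemma \ref{lem:pointwise}
gives $\widetilde\kappa Hu_\eps=-(\chi\widetilde K)*f_\eps$ in $G_\eta$. Letting
$\eps\to0$, we find that $\widetilde\kappa Hu=-(\chi\widetilde K)*f$ in $G_\eta$
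in the sense of distributions. The right hand side is smooth, and $\eta$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By Lemma \ref{lem:smooth} and the hypothesis, $u$ is continuous in
$(-2,2)\times(B_2\cup\Omega)$. Choose $0<\varrho\leq1/2$ with
$3\varrho^2\leq t_0-1$ and $\varrho<\dist(x_0,\partial\Omega)$, and put
$D=\max\{3/\varrho^2,(1+|x_0|)/\varrho\}$. Let $p_2=(t_0,x_0)$, and let
$p_1\in(-1,1)\times(\Omega\cap B_1)$ be a point where $u(p_1)>0$.

The compact set $P_\varrho(p_1)$ lies in $(-2,2)\times B_2$, so $u_\eps\to u$
uniformly on it. Thus, for small $\eps$,
$$P_\varrho(p_1)\cap\{u_\eps\geq u_\eps(p_1)\}\subset
F:=P_\varrho(p_1)\cap\{u\geq u(p_1)/2\}.$$
Since $u=0$ on $(-2,2)\times(B_2\setminus\Omega)$, the set $F\cup P_\varrho(p_2)$
is a compact subset of $(-2,2)\times\Omega$. For small $\eps$ we therefore have
$Lu_\eps=0$ on it, and also $u_\eps\geq0$ for $t\leq t_0$. Lemma \ref{lem:two}
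gives $u_\eps(p_1)\leq C(n,s,D)u_\eps(p_2)$, and we let $\eps\to0$.
\end{proof}

\section{The extension problem}\label{Section:extension}

This last section is independent of the previous ones.

\begin{proof}[Proof of Theorem \ref{thm:extension}]
We have $\operatorname{Re}\lambda>0$ for almost every $(\rho,\xi)$. The multipliers
that act on $\widehat u$ in \eqref{eq:U} are
\begin{align*}
m_s(y)=\frac1{\Gamma(s)}\int_0^\infty e^{-r-\frac{\lambda y^2}{4r}}\frac{dr}{r^{1-s}}
&=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-\frac{y^2}{4\tau}-\lambda\tau}
\frac{d\tau}{\tau^{1+s}}\\
&=\frac{\lambda^s}{\Gamma(s)}\int_0^\infty e^{-\frac{y^2}{4\tau}-\lambda\tau}
\frac{d\tau}{\tau^{1-s}}.
\end{align*}
They agree for $\lambda>0$, by the substitutions $r=y^2/(4\tau)$ and
$r=\lambda\tau$, and hence for $\operatorname{Re}\lambda>0$, by analyticity.

The first two integrals in \eqref{eq:U} converge absolutely in $L^2$. For the
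third, note that $|\lambda^s\int_0^Te^{-\lambda\tau}\tau^{s-1}\,d\tau|\leq1/s+2$
for all $T>0$, as one sees by integrating by parts on $\tau>1/|\lambda|$. Another
integration by parts shows that inserting the monotone factor
$e^{-y^2/(4\tau)}\in[0,1]$ at most doubles this bound. Plancherel's theorem and
dominated convergence then give \eqref{eq:U}.

The first expression shows that $m_s$ is continuous on $[0,\infty)$, with
$|m_s|\leq1$ and $m_s(0)=1$. The second, differentiated $k\geq0$ times in $y$ and
integrated by parts once in $\tau$, shows that $(1+|\lambda|)|m_s^{(k)}(y)|$ is
bounded uniformly in $\lambda$ and locally uniformly in $y>0$. This gives the
stated regularity of $U$, and $U(0)=u$.

Now differentiate the third expression, and compare the result with the second
one for the exponent $1-s$:
\begin{equation}\label{eq:recurrence}
-y^{1-2s}m_s'(y)=c_s\lambda^sm_{1-s}(y).
\end{equation}
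As $c_sc_{1-s}=1$, two applications of \eqref{eq:recurrence} yield
$y^{2s-1}(y^{1-2s}m_s')'=\lambda m_s$, which is the equation for $U$. Since
$|m_{1-s}|\leq1$ and $m_{1-s}(0)=1$, identity \eqref{eq:recurrence} and dominated
convergence give $-y^{1-2s}U_y\to c_sH^su$ in $L^2$. The limit of the difference
quotient follows by writing $U(y)-u=\int_0^yU_y(\eta)\,d\eta$.
\end{proof}

\end{document}
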